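# Temperature chaos is blind to local defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that temperature chaos in spin glasses does not originate in any bounded region of the sample. We prove a stronger statement for the Edwards-Anderson model: a bounded region may be given different couplings at two temperatures without changing the limiting joint law of the overlaps. This holds in every dimension and for all distinct positive temperatures. It covers every bounded coupling law of infinite support, and the $\pm J$ model once an arbitrarily slowly diverging number of bonds is detuned. We also prove that extensive thermal excitations at different temperatures are orthogonal, and that a non-trivial link overlap forces chaos. For a fixed coupling law we obtain a converse to non-locality: the non-local parts of the bond correlations at two temperatures are uncorrelated.

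## 1. Introduction.

Temperature chaos is the predicted loss of correlation between equilibrium states of one sample at nearby temperatures [1,2]. Simulations detect it through rare events [3] and out of equilibrium [4]. It has been proved in mean field [5,6], recently for the Sherrington-Kirkpatrick model [7]. For the Edwards-Anderson model, the published chaos theorems we know of concern changes of the disorder [8,9].

Fernandez, Marinari, Martin-Mayor, Parisi and Yllanes [10] asked whether chaos has a local cause. They compared periodic and anti-periodic $\pm J$ samples of size $L\le12$, and found a correlation of only $0.074(16)$ between their chaos indicators at $L=12$. They inferred that no bounded region is responsible.

Here we prove non-locality in a more demanding form. We insert one defect in the sample seen by the cold system and another in the sample seen by the warm system. If the region helped to link the two temperatures, the mismatch would show in their overlap. We find that it does not.

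No picture of the spin-glass phase is assumed. In the droplet picture one expects such insensitivity even at equal temperatures. If replica symmetry is broken in the link overlap, it fails at equal temperatures, and this contrast lets us deduce chaos. Two limits should be stated at once. The $\pm J$ model with no detuned bonds is not covered, and we obtain a vanishing site overlap only under an additional hypothesis.

The use of orthogonal expansions in the couplings follows [8,9], and averaging them over translations follows [11]. Theorem 1 is a stochastic stability [12] that holds for each temperature separately. Its closest precedent is the mean-field weak chaos of Chen and Panchenko [5]. Our main tool is a linear filter, acting on one coupling, that tells two temperatures apart by the complex poles of their correlation functions.

Sect. 2 defines the model and Sect. 3 collects the facts we need. The main results are in Sect. 4. Sect. 5 treats the free energy and the boundary conditions, and Sect. 6 concludes. Three appendices prove the technical lemmas.

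## 2. The Edwards-Anderson model.

Spins $\sigma_x=\pm1$ occupy a periodic lattice with $N=L^d$ sites and $dN$ bonds, where $d\ge2$ and $L\ge3$. Writing $\sigma_e=\sigma_x\sigma_y$ for a bond $e=\{x,y\}$,

$$\mathcal H=-\sum_eJ_e\sigma_e-h\sum_x\sigma_x .$$

The couplings are independent, with law

$$\rho=(1-p)\rho_0+p\,\nu .$$

Here $\rho_0$ and $\nu$ are fixed laws on $[-K,K]$, $\rho_0$ is not a point mass, and $\nu$ has infinite support. The fraction $p\in(0,1]$ may depend on $L$. We assume only that

$$m=pN\to\infty .$$

The choice $p=1$ gives any bounded law of infinite support. The choice $\rho_0=\frac12(\delta_1+\delta_{-1})$, with $\nu$ uniform on $\pm[1,1.01]$ and $m=\ln\ln N$, gives the $\pm J$ model with about $d\ln\ln N$ bonds changed by at most one per cent.

Fix $0<T_0<T_1$ and put $\beta_i=1/T_i$. A replica is *cold* if its temperature is $T_0$, and *warm* if its temperature is at least $T_1$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$. Constants $C$ may depend on $d,K,h,\nu,T_0,T_1$ and the number $n$ of replicas, but never on $L$ or $p$.

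## 3. Some facts about temperature chaos.

The site and link overlaps of two replicas are

$$q=\frac1N\sum_x\sigma_x\tau_x,\qquad Q=\frac1{dN}\sum_e\sigma_e\tau_e .$$

The chaos parameter used in [10] is

$$X_{T,T'}=\frac{\langle q^2_{T,T'}\rangle}{\big(\langle q^2_{T,T}\rangle\langle q^2_{T',T'}\rangle\big)^{1/2}},$$

and the chaos integral is the sum of $X_{T_0,T}$ over a grid of temperatures.

Let $\mathbb E_e$ average over $J_e$, and put $D_e=1-\mathbb E_e$. A function of the couplings has the orthogonal Hoeffding, or Efron-Stein, expansion [13]

$$f=\sum_Sf_S,\qquad f_S=\prod_{e\in S}D_e\prod_{e\notin S}\mathbb E_e\,f,$$

over sets $S$ of bonds. We write $(f,g)=\mathbb E[\bar fg]$ and $\|f\|^2=(f,f)$.

At most $|S||A|$ of the $N$ translates of $S$ meet a given set of bonds $A$. Hence every translation-invariant weight $\pi$ on sets, of total mass at most one, obeys

$$\pi\{S:\ |S|\le s,\ S\cap A\ne\emptyset\}\le s|A|/N. \tag{1}$$

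By a similar count, Galicza and Pete [11] showed that a small fraction of independent variables explains only a small fraction of the variance of a transitive function. That argument disposes of a defect shared by all temperatures. It says nothing about mismatched defects, for which we need the structure of the Gibbs measure.

Fix all couplings except $J_e=z$. At $z=0$, flipping one endpoint of $e$ changes the energy by at most $2B$, where $B=(2d-1)K+|h|$. Therefore

$$\langle\sigma_e\rangle=\theta=\tanh\beta(z+w),\qquad |w|\le B, \tag{2}$$

with $w$ independent of $z$. Averages conditioned on $\sigma_e$ do not depend on $z$. So the average $\psi(z)$ of an $n$-replica observable bounded by one is multilinear in the $n$ variables $\theta$. Also, $\partial_z\ln Z=\beta\theta$ and $\partial_z\theta=\beta(1-\theta^2)$.

For $\psi$ equal to such an average or to $\ln Z$, it follows that $\psi'$ is a polynomial in the $\theta$'s with bounded degree and coefficients. If all replicas are warm, we call such a $\psi$ a *warm profile*. If all are cold, then

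$$\psi'=P(\theta),\qquad P(1)+P(-1)=0, \tag{3}$$

and we call $\psi$ a *cold profile*. Both forms are preserved by $z\to-z$.

**Lemma 1.** *For each $\eta\in(0,1]$ there is $M_\eta\ge1$, independent of $p$, with the following properties. Let $D$ subtract the mean in $L^2(\rho)$.*

*(i) There is an operator $G=DGD$ on $L^2(\rho)$, with $\|G\|\le M_\eta/\sqrt p$, such that $\|G\psi\|\le C\eta$ for warm profiles and $\|(D-G)\psi\|\le C\eta$ for cold profiles.*

*(ii) For any law $\lambda$ on $[-K,K]$ there is $U=UD:L^2(\rho)\to L^2(\lambda)$, with $\|U\|\le M_\eta/\sqrt p$, such that $\|U\psi-\psi'\|\le C\eta$ for all profiles.*

*If $\nu$ has a non-zero absolutely continuous part, then $M_\eta\le C\eta^{-a}$ for some $a>0$.*

The proof is in Appendix A. Define

$$\varepsilon(m)=\inf_{0<\eta\le1}\big(\eta+M_\eta/\sqrt m\big).$$

Then $\varepsilon(m)\ge m^{-1/2}$ and $\varepsilon(m)\to0$. In the absolutely continuous case, $\varepsilon(m)\le Cm^{-\kappa}$ for some $\kappa>0$.

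The norm of the filter is large, but it stops mattering once many couplings are involved. Appendix B shows the following.

**Lemma 2.** *Let $|f|,|g|\le1$. Suppose that, in each coupling, $f$ is an average of warm profiles and $g$ is an average of cold profiles. Then*

$$\sum_S\sqrt{|S|}\,|(f_S,g_S)|\le C\sqrt N\,\varepsilon(m). \tag{4}$$

## 4. Results.

Let $A$ be a set of bonds, and let $u,v$ be probability densities with respect to $\rho^{\otimes A}$. The warm replicas receive couplings in $A$ drawn from $u$. The cold replicas receive couplings in $A$ drawn independently from $v$. All other couplings are shared. Denote this average by $\mathbb E_{u,v}$, and put $W=\max(\|u\|,\|v\|)\ge1$.

**Theorem 1.** *For every product $\Phi$ of site and link overlaps among $n$ cold or warm replicas,*

$$\big|\mathbb E_{u,v}\langle\Phi\rangle-\mathbb E\langle\Phi\rangle\big|\le C\sqrt{W|A|\,\varepsilon(m)} .$$

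For the detuned $\pm J$ model with $p\le\frac12$, two prescribed sign patterns have $W\le2^{|A|}$. Thus any two patterns on a bounded region are asymptotically invisible. Redrawing the region independently has $W=1$, and in the absolutely continuous case it is invisible up to $o(m^\kappa)$ bonds.

Products of thermal averages are thermal averages over more replicas. The theorem therefore controls all joint moments, and hence the limiting joint laws, of the numerators and denominators of $X$. The limiting laws of $X$ and of the chaos integral are unchanged whenever those denominators stay away from zero.

*Proof.* Expanding the overlaps gives

$$\langle\Phi\rangle=\sum_\alpha c_\alpha f_\alpha g_\alpha,\qquad c_\alpha\ge0,\quad\sum_\alpha c_\alpha=1,$$

where $f_\alpha$ and $g_\alpha$ are warm and cold averages of products of spins. Let $f^u$ be the average of $f$ over the couplings in $A$ with density $u$. Then

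$$\mathbb E_{u,v}\langle\Phi\rangle=\sum_\alpha c_\alpha(f_\alpha^u,g_\alpha^v).$$

Let $\Pi$ project on sets with $|S|\le k$. Lemma 2 applies both to $(f_\alpha,g_\alpha)$ and to $(f^u_\alpha,g^v_\alpha)$. In either average, the sets with $|S|>k$ contribute at most $C\varepsilon(m)\sqrt{N/k}$.

For the remaining sets, put

$$\tilde f=\sum_{S\cap A\ne\emptyset,\ |S\setminus A|\le k}f_S .$$

Averaging with $u$ fixes $f_S$ if $S$ avoids $A$. Otherwise it turns $f_S$ into a component indexed by $S\setminus A$. Hence $\Pi(f^u-f)=\tilde f^{\,u}-\Pi\tilde f$, and Cauchy-Schwarz gives

$$\|\Pi(f^u-f)\|\le2W\|\tilde f\| .$$

The weight $\pi(S)=\sum_\alpha c_\alpha\|(f_\alpha)_S\|^2$ is translation invariant, with mass at most one. By (1),

$$\sum_\alpha c_\alpha\|\tilde f_\alpha\|^2\le|A|(k+|A|)/N .$$

The same bounds hold for $g$. The difference in the theorem is therefore at most

$$C\varepsilon(m)\sqrt{N/k}+4W\sqrt{|A|(k+|A|)/N}.$$

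Take $k=N\varepsilon(m)/W$ and use $N^{-1/2}\le\varepsilon(m)$. This proves the claim when $0<W|A|\varepsilon(m)\le1$. In the other cases it is trivial. ∎

Our second result concerns individual samples. Take replicas $\sigma,\sigma'$ at $T_1$ and $\tau,\tau'$ at $T_0$, all with the same couplings, and set

$$Y=Q(\sigma,\tau)-Q(\sigma,\tau')-Q(\sigma',\tau)+Q(\sigma',\tau')=\frac1{dN}\sum_e(\sigma_e-\sigma'_e)(\tau_e-\tau'_e).$$

If two macroscopically different states were both present at the two temperatures, $Y$ would be of order one with positive probability.

**Theorem 2.** *As $L\to\infty$, $\mathbb E\langle Y^2\rangle\to0$.*

The proof is in Appendix C. With $c^T_{ee'}=\langle\sigma_e\sigma_{e'}\rangle_T-\langle\sigma_e\rangle_T\langle\sigma_{e'}\rangle_T$, we have

$$\langle Y^2\rangle=\frac4{(dN)^2}\sum_{e,e'}c^{T_0}_{ee'}c^{T_1}_{ee'} . \tag{5}$$

So the extensive thermal excitations of a typical sample at one temperature are orthogonal to those at the other.

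The equal-temperature counterpart of (5) is $4y_T$, where

$$y_T=(dN)^{-2}\sum_{e,e'}\mathbb E\,(c^T_{ee'})^2 .$$

The thermal variance of $Q_{T,T}$ equals $(dN)^{-2}\sum_{e,e'}c_{ee'}\big(c_{ee'}+2\langle\sigma_e\rangle\langle\sigma_{e'}\rangle\big)$, so its mean lies between $y_T$ and $y_T+2\sqrt{y_T}$. Thus $\liminf y_T>0$ is replica symmetry breaking in the link overlap.

We can now pass from non-locality to chaos. For $R=q^2$ or $R=Q$, let $\chi_T(A)$ be the mean of $R$ between two replicas at the same temperature $T$ whose couplings in $A$ are independent.

**Corollary 3.** *For $T\ne T'$,*

$$|\mathbb E\langle R_{T,T'}\rangle|\le\sqrt{\chi_T(A)\chi_{T'}(A)}+C\sqrt{|A|\varepsilon(m)}. \tag{6}$$

*(a) If $\liminf y_T>0$, there is $c>0$, independent of $T'$, such that for every $T'\ne T$*

$$\limsup_{L\to\infty}\frac{\mathbb E\langle Q_{T,T'}\rangle}{\big(\mathbb E\langle Q_{T,T}\rangle\,\mathbb E\langle Q_{T',T'}\rangle\big)^{1/2}}\le1-c .$$

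*(b) Suppose that, for $R=q^2$, $\lim_{k\to\infty}\limsup_L\min_{|A|\le k}\chi_T(A)=0$. Then $\mathbb E\langle q^2_{T,T'}\rangle\to0$ for every $T'\ne T$.*

*Proof.* Apply Theorem 1 with $u=v=1$. In the notation of its proof, the two values of $\chi$ are $\sum c_\alpha\|f^u_\alpha\|^2$ and $\sum c_\alpha\|g^v_\alpha\|^2$. Cauchy-Schwarz gives (6), and (b) follows.

For (a), write $\langle\sigma_{e'}\rangle_T=\gamma_0+\gamma_1\theta$ as a function of $J_e$. Then $|c^T_{ee'}|\le|\gamma_1|$. On $[-K,K]$ the slope of $\theta$ is bounded below, by (2), and so is the variance of $\rho$. Hence

$$\|D_e\langle\sigma_{e'}\rangle_T\|^2\ge b_T\,\mathbb E(c^T_{ee'})^2,$$

with $b_T>0$ independent of $L$. Averaging over $e$ and $e'$ shows that, for some bond $e$,

$$\chi_T(\{e\})\le\chi_T(\emptyset)-b_Ty_T. \tag{7}$$

The case $e'=e$, where $\gamma_1=1$, also gives $b_T\le\chi_T(\emptyset)\le1$, and likewise at $T'$. Since $\chi_{T'}(\{e\})\le\chi_{T'}(\emptyset)$, inequality (6) bounds the ratio by $\sqrt{1-b_Ty_T}+o(1)$. ∎

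In (a), the link chaos parameter drops by a fixed amount under an arbitrarily small change of temperature. Equation (7) also shows that Theorem 1 would be false at equal temperatures in such a phase. The hypothesis of (b) says that redrawing a large but fixed number of bonds destroys the overlap. One expects this under mean-field replica symmetry breaking, but we do not prove it.

## 5. Free energy and temperature chaos.

The bond correlations $\mu^T_e=\langle\sigma_e\rangle_T=T\,\partial_e\ln Z$ are derivatives of a single function. This allows much larger defects, including a change of boundary conditions. In this section the coupling law is fixed, so we take $p=1$.

For $e\notin S$, let $\mu_e[S]$ be the Hoeffding component of $\mu_e$ in the couplings other than $J_e$. Split

$$\mu^T_e=\ell^T_e+r^T_e,\qquad \ell^T_e=\sum_{|S|\le k}\mu^T_e[S].$$

The part $\ell_e$ contains everything explained by $J_e$ together with any region of at most $k$ bonds. The remainder $r_e$ is uncorrelated with all functions of such regions, and we call it the non-local part.

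**Theorem 4.** *There is $\omega(k)\to0$, independent of $L$, such that*

$$\frac1{dN}\sum_e\big|\mathbb E[r^{T_0}_er^{T_1}_e]\big|\le\omega(k). \tag{8}$$

*Moreover, redrawing the couplings of a set $A$ at $T_0$ alone changes $\mathbb E\langle Q_{T_0,T_1}\rangle$ by at most*

$$2\omega(k)+2(k+1)|A|/N. \tag{9}$$

*If $\nu$ is symmetric, the same bound holds for reversing their signs.*

At equal temperatures, $r_e$ contributes its full variance to the mean link overlap. By (8), this contribution disappears under any change of temperature, as $k\to\infty$. This is the converse of non-locality.

By (9), any set of $o(N)$ bonds is irrelevant to the mean link overlap. In particular, for symmetric couplings, one of the two temperatures may be given anti-periodic boundary conditions, since this reverses only $N/L$ bonds.

*Proof.* Apply Lemma 3(a) of Appendix C to $\ln Z$ at the two temperatures, with $\lambda=\nu$ and $I$ the set of all bonds. It gives

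$$\frac1{dN}\sum_e\sum_{|S|>k}\big|(\mu^{T_1}_e[S],\mu^{T_0}_e[S])\big|\le\omega(k):=C\inf_\eta\big(\eta+M_\eta^2\varepsilon(k)\big), \tag{10}$$

which implies (8).

The bonds $e\in A$ account for at most $2|A|/N$ in (9). For $e\notin A$, redrawing deletes the components with $S\cap A\ne\emptyset$ and fixes the others. Sign reversal also fixes the others. For symmetric $\nu$ it preserves the norm of every component, and the reversed system still has cold profiles, so (10) applies to it as well.

In both cases the sets with $|S|>k$ account for at most $2\omega(k)$. For the smaller sets, apply (1) to

$$\pi(S)=(dN)^{-1}\sum_{e\notin S}\|\mu^{T_1}_e[S]\|\,\|\mu^{T_0}_e[S]\| .$$

They account for at most $2k|A|/N$. ∎

## 6. Conclusions.

The numerical inference of [10] can be replaced by a theorem, at the price of detuning a slowly diverging number of bonds. The statistics of chaos ignore bounded regions even when the two temperatures see different couplings there. It follows that replica symmetry breaking in the link overlap entails temperature chaos, and the free energy shows that chaos affects the whole non-local part of the bond correlations.

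We have not computed the finite-size correlation coefficient measured in [10]. Removing the last detuned bonds would need a new idea, because a coupling with only two values carries no one-bond filter.

## Appendix A. The one-bond filter

We prove Lemma 1.

**The domain.** Put $t_i=\pi T_i/2$, $\delta=\frac14\min(t_0,t_1-t_0)$ and $\Sigma=[-B,B]+it_0$. Let $\mathcal R$ be the rectangle

$$|\mathrm{Re}\,z|<B+3\delta,\qquad-\delta<\mathrm{Im}\,z<t_0+3\delta,$$

and let $\Omega=\{z\in\mathcal R:\mathrm{dist}(z,\Sigma)>\delta\}$. This domain is connected. It contains $[-K,K]$ and the counterclockwise curve $\gamma$ at distance $2\delta$ from $\Sigma$.

Warm profiles have singularities only at $|\mathrm{Im}\,z|\ge t_1$, so their derivatives are holomorphic and uniformly bounded on $\mathcal R$. The derivatives of cold profiles have poles only on $\Sigma+2it_0\mathbb Z$, and are uniformly bounded on $\Omega$. Both classes of derivatives are thus bounded in the Hilbert space $\mathcal A$ of square-integrable holomorphic functions on $\Omega$.

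**Separating the temperatures.** For $\phi\in\mathcal A$ and $x\in[-K,K]$, define

$$(\Gamma\phi)(x)=\frac{\beta_0}{2\pi i}\oint_\gamma\phi(\zeta)\coth\beta_0(x-\zeta)\,d\zeta .$$

For a warm profile, $\Gamma\psi'=0$ by Cauchy's theorem.

For a cold profile, the integrand has period $2it_0$. Integrate it around the strip $-t_0/2<\mathrm{Im}\,\zeta<3t_0/2$. The horizontal sides cancel, and the two ends contribute $-2it_0[P(1)+P(-1)]=0$ by (3). The only poles in the strip are $\zeta=-w+it_0$, which lies inside $\gamma$, and $\zeta=x$, with residue $-\psi'(x)/\beta_0$. Hence $\Gamma\psi'=\psi'$.

**Continuation from the support.** Let $\mathcal K=\gamma\cup[-K,K]$, and let $s(\phi)$ be the standard deviation under $\nu$ of the primitive $\int_0^x\phi$. For each $\eta$ there is $M'_\eta$ such that

$$\sup_{\mathcal K}|\phi|\le\eta\|\phi\|_{\mathcal A}+M'_\eta\,s(\phi). \tag{A.1}$$

Otherwise there would be a sequence with $\sup_{\mathcal K}|\phi_j|=1$, $\|\phi_j\|_{\mathcal A}\le1/\eta$ and $s(\phi_j)\to0$. By Montel's theorem it has a non-zero limit $\phi$ with $s(\phi)=0$. The primitive of $\phi$ is then constant on the support of $\nu$, which has an accumulation point. The identity theorem gives $\phi=0$, a contradiction.

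Now suppose that $\nu\ge c\,dx$ on a set of positive length, and let $\|\phi\|_{\mathcal A}=1$. By Chebyshev's inequality, the primitive centred under $\nu$ is at most $Cs(\phi)$ in modulus on a subset of $[-K,K]$ whose length is bounded below. In the rectangle $(-K-\delta,K+\delta)\times(0,\delta)$, this subset has harmonic measure bounded below, as seen from a fixed interior disc.

The two-constants theorem [14] and Cauchy's estimate give $|\phi|\le Cs(\phi)^b$ on a smaller disc, for some $b>0$. A second use of that theorem extends the bound to $\mathcal K$, with a smaller $b\in(0,1)$. By homogeneity and Young's inequality, $M'_\eta\le C\eta^{-(1-b)/b}$.

**The operators.** Define maps from $\mathcal A$ to $L^2(\rho)$ by

$$V\phi=D\int_0^x\phi,\qquad\Lambda\phi=D\int_0^x\Gamma\phi .$$

We have $\|\Lambda\phi\|\le C\sup_{\mathcal K}|\phi|$. Also $\|V\phi\|\ge\sqrt p\,s(\phi)$, because $\rho\ge p\nu$. With $M_\eta=\max(1,CM'_\eta)$, (A.1) yields

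$$\|\Lambda\phi\|^2\le C^2\eta^2\|\phi\|^2_{\mathcal A}+(M_\eta^2/p)\|V\phi\|^2 .$$

As in Douglas's factorization lemma [15], the map $(C\eta\phi,\,M_\eta V\phi/\sqrt p)\mapsto\Lambda\phi$ is a contraction on a subspace of $\mathcal A\oplus L^2(\rho)$. Extend it by continuity, and by zero on the orthogonal complement. We obtain contractions $O_1,O_2$ with

$$\Lambda=C\eta\,O_1+(M_\eta/\sqrt p)\,O_2V .$$

Set $G=(M_\eta/\sqrt p)DO_2D$. Since $V\psi'=D\psi$, every profile satisfies $\|G\psi-\Lambda\psi'\|\le C\eta$. Now $\Lambda\psi'$ equals $0$ for warm profiles and $D\psi$ for cold ones, which proves (i).

For (ii), repeat this factorization with $\Lambda$ replaced by the restriction map $\mathcal A\to L^2(\lambda)$, and set $U=(M_\eta/\sqrt p)O_2D$. ∎

## Appendix B. An inequality on correlations

Let $G_e$ be the filter acting on $J_e$, and let $\|G\|\le M$. For a non-empty set $S$, put

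$$a_S(f)^2=\sum_{e\in S}\|G_ef\|^2,\qquad b_S(g)^2=\sum_{e\in S}\|(D_e-G_e)g\|^2 .$$

Suppose that $D_eg=g$ for all $e\in S$. The functions may also depend on further independent variables. We claim that

$$\sqrt{|S|}\,|(f,g)|\le\|f\|\,b_S(g)+\|g\|\,a_S(f)+M\|f\|\|g\|. \tag{B.1}$$

Let $\bar G=|S|^{-1}\sum_{e\in S}G_e$. Then

$$(f,g)=(f,(1-\bar G)g)+(\bar G^*f,g).$$

Cauchy-Schwarz gives $\|(1-\bar G)g\|\le b_S(g)/\sqrt{|S|}$ and $\|\bar Gf\|\le a_S(f)/\sqrt{|S|}$. Operators on different couplings commute, so

$$\|\bar G^*f\|^2=\|\bar Gf\|^2+\frac1{|S|^2}\sum_{e\in S}\big(\|G_e^*f\|^2-\|G_ef\|^2\big)\le\|\bar Gf\|^2+\frac{M^2}{|S|}\|f\|^2 .$$

This proves (B.1).

Because $G=DGD$, the operator $G_e$ commutes with the Hoeffding projections and annihilates $f_S$ when $e\notin S$. For warm $f$ and cold $g$ depending on a set $I$ of couplings, Lemma 1 therefore gives

$$\sum_Sa_S(f_S)^2=\sum_e\|G_ef\|^2\le C\eta^2|I|,\qquad\sum_Sb_S(g_S)^2\le C\eta^2|I|. \tag{B.2}$$

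These bounds pass to averages of profiles by convexity.

To prove Lemma 2, apply (B.1) to $f_S,g_S$ and sum over $S$. By Cauchy-Schwarz and (B.2), the sum is at most

$$C\eta\sqrt N+M_\eta/\sqrt p\le C\sqrt N\big(\eta+M_\eta/\sqrt m\big).$$

Optimizing over $\eta$ gives (4). ∎

## Appendix C. Derivatives in the couplings

**Lemma 3.** *Let the couplings in a set $I$ be independent with law $\nu$, the others being frozen. Let $f$ have warm profiles and $g$ cold profiles. In the term indexed by $e$ below, give $J_e$ an arbitrary law $\lambda$ on $[-K,K]$, and let $[S]$ denote components in $I\setminus\{e\}$. For $\eta\in(0,1]$ and $k\ge1$:*

*(a)* $\displaystyle\sum_{e\in I}\sum_{|S|>k}\big|((\partial_ef)[S],(\partial_eg)[S])\big|\le C|I|\big(\eta+M_\eta^2\varepsilon(k)\big)$.

*(b) If $|f|,|g|\le1$, then* $\displaystyle\Big|\sum_{e\in I}(\partial_ef,\partial_eg)\Big|\le C|I|\big(\eta+M_\eta^2\varepsilon(k)\big)+M_\eta^2(k+1)$.

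*Proof.* Use Lemma 1 with $p=1$. The derivatives are bounded, and $\sum_S|(\phi[S],\phi'[S])|\le\|\phi\|\|\phi'\|$ for any $\phi,\phi'$. Replacing $\partial_e$ by the operator $U_e$ of accuracy $\eta$ therefore costs at most $C\eta$ per bond.

Since $U=UD$, we have $(U_ef)[S]=U_ef_{S'}$ with $S'=S\cup\{e\}$. Apply (B.1) on $S$ to $U_ef_{S'}$ and $U_eg_{S'}$, with a filter of accuracy $\eta'$. Sum over $e\in S'$ and use $|S'|/\sqrt{|S'|-1}\le\sqrt{2|S'|}$. The terms with $|S|>k$ total at most

$$M_\eta^2\sum_{|S'|>k+1}\sqrt{2|S'|}\,\Big[\|f_{S'}\|\,b_{S'}(g_{S'})+\|g_{S'}\|\,a_{S'}(f_{S'})+M_{\eta'}\|f_{S'}\|\|g_{S'}\|\Big].$$

Profiles are uniformly Lipschitz, so

$$\sum_{S'}|S'|\,\|f_{S'}\|^2=\sum_e\|D_ef\|^2\le C|I|,$$

and likewise for $g$. With (B.2), the total is at most $CM_\eta^2|I|(\eta'+M_{\eta'}/\sqrt k)$. Optimizing over $\eta'$ proves (a).

For (b), the remaining terms total at most

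$$M_\eta^2\sum_{|S'|\le k+1}|S'|\,\|f_{S'}\|\|g_{S'}\|\le M_\eta^2(k+1).\qquad∎$$

*Proof of Theorem 2.* Generate the disorder by placing each bond in $I$ independently with probability $p$. Draw the couplings in $I$ from $\nu$ and the others from $\rho_0$. Condition on $I$ and on the couplings outside it. Apply Lemma 3(b) with $\lambda=\rho$, $f=\langle\sigma_{e'}\rangle_{T_1}$ and $g=\langle\sigma_{e'}\rangle_{T_0}$.

The event $e\in I$ is independent of the other couplings. The sum in (b) therefore averages to

$$p\,\beta_0\beta_1\sum_e\mathbb E\big[c^{T_0}_{ee'}c^{T_1}_{ee'}\big],$$

while $\mathbb E|I|=p\,dN=dm$. Divide by $dm$, average over $e'$ and use (5):

$$\mathbb E\langle Y^2\rangle\le C\Big[\eta+M_\eta^2\varepsilon(k)+M_\eta^2(k+1)/m\Big].$$

Let $m\to\infty$, then $k\to\infty$, then $\eta\to0$. ∎
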